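\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\from}{\colon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
  We give a short proof of Miller's characterization of the Borel
  cocycles that have an invariant Borel probability measure. Iterating
  the argument yields a stronger characterization, which he left open.
\end{abstract}

\title[A short proof of Miller's theorem]{A short proof of Miller's
  theorem on cocycle-invariant probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Suppose throughout that $E$ is a Borel equivalence relation with
countable classes on a standard Borel space $X$, and that $\rho \from E
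\to (0,\infty)$ is a Borel \emph{cocycle}, meaning that $\rho(x,z) =
\rho(x,y)\rho(y,z)$ for all $E$-related $x$, $y$, and $z$. A Borel
measure $\mu$ is \emph{$\rho$-invariant} if the identity
\[
  \mu(T(B)) = \int_B \rho(T(x),x) \, d\mu(x)
\]
holds for every Borel set $B$ and every Borel automorphism $T$ that
keeps each point in its $E$-class.

The idea that only a compression can rule out a finite invariant measure
is due to Hopf \cite{Hopf}. For the constant cocycle, its Borel version
was proved by Nadkarni \cite{Nadkarni} when $E$ is generated by one
automorphism, and extended to all $E$ by Becker--Kechris \cite[Theorem
4.3.1]{BK}. Miller treated arbitrary cocycles, first in \cite{Miller08}
and then, using the following notions, in \cite{Miller}.

The \emph{weight} of a set $Y \subseteq [z]_E$ is $w(Y) = \sum_{y \in Y}
\rho(y,z)$. Changing $z$ multiplies all weights in the class by a
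constant. We only compare weights within one class, so we do not mention
$z$ again. Let $F$ be a subequivalence relation of $E$ that is
\emph{finite}, that is, has finite classes. A \emph{compression of
$\rho$ over $F$} is a function $\phi \from X \to X$, keeping each point
in its $E$-class, such that $w(\phi^{-1}(C)) \le w(C)$ for all
$F$-classes $C$, with strict inequality for some $C$ in each $E$-class.
Our purpose is to give a simpler proof of the main theorem of
\cite{Miller}.

\begin{introtheorem}[Miller] \label{intro:main}
  Every Borel cocycle $\rho \from E \to (0,\infty)$ has exactly one of
  the following:
  \begin{enumerate}
    \item A finite-to-one Borel compression over some finite Borel
      subequivalence relation of $E$.
    \item An invariant Borel probability measure.
  \end{enumerate}
\end{introtheorem}

Miller obtains finitely additive measures as limits of averages over
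finite subequivalence relations, and so do we. Most of his proof is then
spent showing that, away from a compressible set, these limits are
countably additive and invariant. We need neither property. Instead, we
note that a simple formula turns \emph{any} finitely additive
probability measure into a finite invariant Borel measure. If there is
no invariant probability measure, then the result is zero, and the
formula itself tells us how to compress. This removes Miller's second
approximation result \cite[Proposition 3.3]{Miller}, the auxiliary
algebras built from it, and the compactness argument \cite[Lemma
3.8]{Miller}. It also replaces the two constructions of compressions in
\cite[Lemmas 3.6 and 3.9]{Miller} with one. We do not use Nadkarni's
theorem, the theory of smooth cocycles, or any result of
\cite{Miller08, Miller}.

In \S\ref{measures}, we give the formula just mentioned. It is a variant
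of the countably additive part of Yosida--Hewitt \cite{YH}, whose use in
finding invariant measures is classical (see, for example,
\cite{Sucheston}).

In \S\ref{averages}, we construct the limits of averages. The ideas here
are Miller's: our two propositions are versions of \cite[Propositions
1.5 and 1.6]{Miller} and \cite[Proposition 3.1]{Miller}. In place of his
estimates we use an intermediate value argument, of a kind that also
appears in \cite{Tserunyan}.

In \S\ref{compressions}, we prove Theorem \ref{intro:main}. As in
\cite[Lemma 3.6]{Miller}, the compression sends countably many pieces
into disjoint sets reserved for them.

In \S\ref{quotients}, which is not needed for Theorem \ref{intro:main},
we iterate the construction. The \emph{quotient} of $\rho$ by a finite
Borel subequivalence relation $F$ is the cocycle on $E/F$ given by
$(\rho/F)(C,C') = w(C)/w(C')$, and a \emph{compression} of $\rho/F$ is a
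compression of it over equality on $X/F$. Choosing a point from each
$F$-class turns a finite-to-one Borel compression of $\rho/F$ into a
finite-to-one Borel compression of $\rho$ over $F$, so the following
result strengthens Theorem \ref{intro:main}. Miller proved it for
coboundaries \cite[Theorem 1]{Miller} and left the general case open; we
know of no earlier solution.

\begin{introtheorem} \label{intro:quotient}
  Every Borel cocycle $\rho \from E \to (0,\infty)$ has exactly one of
  the following:
  \begin{enumerate}
    \item A quotient, by some finite Borel subequivalence relation of
      $E$, that admits a finite-to-one Borel compression.
    \item An invariant Borel probability measure.
  \end{enumerate}
\end{introtheorem}

\section{Finitely additive measures} \label{measures}

By the Feldman--Moore theorem \cite[Theorem 1]{FM}, the classes of $E$
are the orbits of a countable group $\Gamma$ of Borel automorphisms. Set
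$\rho_\gamma(x) = \rho(\gamma x, x)$. The usual change of topology (see
\cite[\S13]{Kechris}) gives a zero-dimensional Polish topology on $X$,
with the same Borel sets, in which all of the maps $\gamma$ and
$\rho_\gamma$ are continuous. Every zero-dimensional Polish space is
homeomorphic to a closed subset of $\N^\N$ \cite[Theorem 7.8]{Kechris},
so we regard $X$ as such a set. For $s \in \N^{<\N}$, let $N_s$ be the
set of points of $X$ extending $s$. Let $\calU$ be the algebra generated
by the sets $\gamma N_s$. It is countable, $\Gamma$-invariant, and
consists of clopen sets.

Call a pair $(\gamma, r) \in \Gamma \times \Q^+$ \emph{admissible} for
$U \in \calU$ if $\rho(x, \gamma x) \le r$ for all $x \in U$. Given a
finitely additive probability measure $d$ on $\calU$, define
\[
  c_d(U) = \inf \{ r \, d(\gamma U) \mid (\gamma, r) \text{ is
  admissible for } U \}.
\]
Informally, this is the room needed to store $U$, as measured by $d$,
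when we may first move it by an element of $\Gamma$.

\begin{proposition} \label{vanishing}
  Suppose that $\rho$ has no invariant Borel probability measure and $d$
  is a finitely additive probability measure on $\calU$. Then $\sum_{s
  \in \N^k} c_d(N_s) \to 0$ as $k \to \infty$.
\end{proposition}

\begin{proof}
  Write $c = c_d$. Then $c \le d$, and for sets in $\calU$ we have:
  \begin{enumerate}
    \item[(a)] If $V_0, V_1, \ldots$ are disjoint subsets of $U$, then
      $\sum_i c(V_i) \le c(U)$.
    \item[(b)] If $r \in \Q^+$ and $\rho_\gamma \le r$ on $U$, then
      $c(\gamma U) \le r \, c(U)$.
  \end{enumerate}
  For (a), note that a pair admissible for $U$ is admissible for each
  $V_i$. For (b), note that if $(\delta, q)$ is admissible for $U$, then
  $(\delta\gamma^{-1}, rq)$ is admissible for $\gamma U$.

  By (a), the sums in
  \[
    p(s) = \lim_{k \to \infty} \ \sum_{t \in \N^k, \ t \supseteq s}
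    c(N_t)
  \]
  are non-increasing for $k \ge |s|$, so the limit exists and $p(s) \le
  c(N_s)$. As $\sum_i c(N_{s^\frown i}) < \infty$, dominated convergence
  gives $p(s) = \sum_i p(s^\frown i)$. Kolmogorov's extension theorem
  therefore yields a finite Borel measure $\nu$ on $\N^\N$ that gives
  mass $p(s)$ to the cylinder determined by $s$. Cylinders missing the
  closed set $X$ are null, so $\nu$ is a measure on $X$ with $\nu(N_s) =
  p(s)$. Every open subset of $X$ is a disjoint union of sets $N_s$, so
  (a) gives $\nu \le c$ on $\calU$.

  We must show that $\nu(X) = 0$, and for this it is enough to show that
  $\nu$ is $\rho$-invariant. If $r \in \Q^+$ and $\rho_\gamma < r$ on
  $N_s$, then summing over the extensions $t \in \N^k$ of $s$ and using
  (b) gives
  \[
    \nu(\gamma N_s) = \sum_t \nu(\gamma N_t) \le \sum_t c(\gamma N_t)
    \le r \sum_t c(N_t),
  \]
  and the right side tends to $r \nu(N_s)$. Hence $\nu(\gamma B) \le r
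  \nu(B)$ for all open subsets $B$ of the open set $\{ \rho_\gamma < r
  \}$, and so for all its Borel subsets, as $\nu$ is outer regular
  \cite[Theorem 17.10]{Kechris}. Applying this also to $\gamma^{-1}$ and
  $\gamma B$, we see that if $q, r \in \Q^+$ and $q < \rho_\gamma < r$
  on a Borel set $B$, then
  \[
    q \nu(B) \le \nu(\gamma B) \le r \nu(B).
  \]
  Any Borel set splits into countably many such sets with the ratios
  $r/q$ uniformly as close to $1$ as we wish, so $\nu(\gamma B) = \int_B
  \rho_\gamma \, d\nu$ for all Borel $B$. Finally, a Borel automorphism
  that keeps each point in its $E$-class agrees with an element of
  $\Gamma$ on each piece of a countable Borel partition, so $\nu$ is
  $\rho$-invariant.
\end{proof}

\section{Averages} \label{averages}

A \emph{block} is a non-empty finite subset of an $E$-class. The blocks
form a standard Borel space, in which $X/F$ is a Borel set for every
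finite Borel subequivalence relation $F$. A quantifier over the points
or blocks of an $E$-class amounts to one over $\Gamma$ or its finite
subsets, and so preserves Borelness. We fix a Borel linear order on $X$,
and make choices by taking the least point of a block or the first
suitable element of a fixed countable list. This is why the objects
defined below are Borel.

Call an $E$-invariant Borel set \emph{negligible} if the restriction of
$\rho$ to it satisfies condition (1) of Theorem \ref{intro:quotient},
and hence that of Theorem \ref{intro:main}. Invariant Borel subsets of
negligible sets are negligible, and therefore so are countable unions of
negligible sets. We use the following criterion.
\begin{enumerate}
  \item[$(*)$] Let $\calS$ be a Borel family of disjoint blocks. If
    there is a finite-to-one Borel map $\psi \from \calS \to \calS$,
    keeping each block in its $E$-class, such that $w(\bigcup
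    \psi^{-1}(S)) < w(S)$ for all $S \in \calS$, then the $E$-saturation
    of $\bigcup \calS$ is negligible.
\end{enumerate}
To see this, let the classes of $F$ be the members of $\calS$ and the
remaining singletons, and extend $\psi$ by the identity.

We say that $\calS$ is \emph{sparse} in an $E$-class if the class
contains a member of $\calS$ but, for each $M > 1$, only finitely many
with weight in $[1/M, M]$.

\begin{proposition} \label{sparse}
  Suppose that $\rho$ has no invariant Borel probability measure and
  $\calS$ is a Borel family of disjoint blocks. Then the union of the
  $E$-classes in which $\calS$ is sparse is negligible.
\end{proposition}

\begin{proof}
  Restrict to these classes. Among the finitely many members of $\calS$
  with a given class and weight, keep only the one containing the least
  point. On the classes with no heaviest member, apply $(*)$ to the map
  sending each member to the next heavier one.

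  In each remaining class $D$, the heaviest member singles out a point,
  so $\Gamma$ provides a Borel enumeration of $D$ without repetitions.
  We have $w(D) = \infty$, since otherwise $B \mapsto w(B \cap D)/w(D)$
  would be a $\rho$-invariant probability measure. Cut the enumeration
  into consecutive finite intervals, starting with a singleton and
  ending each later interval as soon as it outweighs the previous one.
  Now apply $(*)$ to the map sending each interval to the next.
\end{proof}

For a block $S$, set $\mu_S(B) = w(B \cap S)/w(S)$. Call $S$
\emph{$\epsilon$-fine} if $\mu_S(\{x\}) \le \epsilon$ for all $x \in S$.
If $S$ is a disjoint union of blocks $S_i$, then $\mu_S$ is a convex
combination of the measures $\mu_{S_i}$, and $S$ is $\epsilon$-fine
whenever all of the $S_i$ are.

We need the standard fact that every Borel family of blocks has a Borel
subfamily which is maximal among its disjoint subfamilies \cite[Lemma
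7.3]{KM}.

\begin{proposition} \label{limits}
  Suppose that $\rho$ has no invariant Borel probability measure. Then
  there are a negligible set $Z$ and finite Borel subequivalence
  relations $F_0 \subseteq F_1 \subseteq \cdots$ of $E$ such that, for
  every $E$-class $D$ outside $Z$:
  \begin{enumerate}
    \item For each $\epsilon > 0$ and all large $n$, every $F_n$-class
      in $D$ is $\epsilon$-fine.
    \item For each $U \in \calU$, the functions $x \mapsto
      \mu_{[x]_{F_n}}(U)$ converge uniformly on $D$ to a constant
      $d_D(U)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $(U_n, t_n, \epsilon_n)_{n \in \N}$ enumerate $\calU \times \Q
  \times \Q^+$, and let $F_0$ be equality. Given $F_n$, take a maximal
  disjoint Borel family $\calS_n$ of $F_n$-invariant $\epsilon_n$-fine
  blocks $S$ with $|\mu_S(U_n) - t_n| < \epsilon_n$. The classes of
  $F_{n+1}$ are the members of $\calS_n$ and the leftover $F_n$-classes.
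  Let $\calL_n^-$ and $\calL_n^+$ consist of the leftover classes $C$
  with $\mu_C(U_n) \le t_n$ and $\mu_C(U_n) \ge t_n$, respectively. Let
  $Z$ be the union of the $E$-classes in which some $\calL_n^-$ or
  $\calL_n^+$ is sparse. It is negligible by Proposition \ref{sparse}.

  We claim that an $E$-class $D$ outside $Z$ cannot contain members of
  both $\calL_n^-$ and $\calL_n^+$. If it does, then for some $M$ it
  contains infinitely many members of each with weight in $[1/M, M]$.
  Using only these, let $S_0$ be a finite union of members of
  $\calL_n^-$ with $w(S_0) > M/\epsilon_n$, and obtain $S_{i+1}$ from
  $S_i$ by adding a new member of $\calL_n^+$. Every $S_i$ is
  $\epsilon_n$-fine. The numbers $\mu_{S_i}(U_n)$ start at or below
  $t_n$ and move in steps smaller than $\epsilon_n$. Their lower limit
  is at least $t_n$, because $w(S_i) \to \infty$. So one of them differs
  from $t_n$ by less than $\epsilon_n$, and the corresponding $S_i$
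  could be added to $\calS_n$. This contradiction proves the claim.

  When $U_n = X$ and $t_n = 1$, every leftover class lies in both
  families. So there are none in $D$, and all $F_{n+1}$-classes in $D$
  are $\epsilon_n$-fine. This gives (1).

  For (2), note that by convexity, $\inf_{x \in D} \mu_{[x]_{F_n}}(U)$
  increases to a limit $\ell$ and $\sup_{x \in D} \mu_{[x]_{F_n}}(U)$
  decreases to a limit $u \ge \ell$. If $\ell < u$, then choose $n$ with
  $U_n = U$ and $\ell < t_n - \epsilon_n < t_n + \epsilon_n < u$. There
  are then $F_{n+1}$-classes $C, C' \subseteq D$ with $\mu_C(U) < t_n -
  \epsilon_n$ and $\mu_{C'}(U) > t_n + \epsilon_n$. Neither is in
  $\calS_n$, so $C \in \calL_n^-$ and $C' \in \calL_n^+$, contrary to
  the claim.
\end{proof}

\section{Compressions} \label{compressions}

Fine classes allow us to reserve disjoint sets of roughly prescribed
sizes. Below, an $E$-invariant function is treated as a constant on each
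$E$-class.

\begin{proposition} \label{reserve}
  Suppose that $a_n \from X \to (0,\infty)$ are $E$-invariant Borel
  functions with $\sum_n a_n \le 1/2$, and $G_0 \subseteq G_1 \subseteq
  \cdots$ are finite Borel subequivalence relations of $E$ such that
  every $G_n$-class is $a_n$-fine. Then there are disjoint Borel sets
  $A_n$ with $a_n < \mu_C(A_n) \le 2a_n$ for every $G_n$-class $C$.
\end{proposition}

\begin{proof}
  Given $A_m$ for $m < n$, convexity shows that each $G_n$-class $C$
  satisfies
  \[
    \mu_C \Big( C \setminus \bigcup_{m < n} A_m \Big) \ge 1 - 2
    \sum_{m < n} a_m > a_n.
  \]
  Let $A_n \cap C$ be the shortest initial segment of $C \setminus
  \bigcup_{m<n} A_m$ whose $\mu_C$-measure exceeds $a_n$. As $C$ is
  $a_n$-fine, this measure is at most $2a_n$.
\end{proof}

We can now compress by any given factor.

\begin{proposition} \label{contraction}
  Suppose that $\rho$ has no invariant Borel probability measure and
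  $\theta > 0$. Then, on the complement of a negligible set, there are a
  finite Borel subequivalence relation $F$ of $E$ and a finite-to-one
  Borel map $\phi$, keeping each point in its $E$-class, such that
  $w(\phi^{-1}(S)) < \theta w(S)$ for every $F$-class $S$.
\end{proposition}

\begin{proof}
  Take $Z$ and $(F_n)_{n \in \N}$ from Proposition \ref{limits}, and
  consider an $E$-class $D$ outside $Z$. As $d = d_D$ is a finitely
  additive probability measure on $\calU$, Proposition \ref{vanishing}
  gives a least $k \ge 1$ with $\sum_{s \in \N^k} c_d(N_s) < \theta/4$.
  List the sets $N_s$, for $s \in \N^k$, as $(V_n)_{n \in \N}$. They
  partition $X$. Set
  \[
    a_n = c_d(V_n)/\theta + 2^{-n-3},
  \]
  so that $\sum_n a_n \le 1/2$ and $c_d(V_n) < \theta a_n$. Let
  $(\gamma_n, r_n)$ be the first pair admissible for $V_n$ with $r_n
  d(\gamma_n V_n) < \theta a_n$. By Proposition \ref{limits}, we can
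  choose $m_0 < m_1 < \cdots$, each as small as possible, such that
  every $F_{m_n}$-class $C \subseteq D$ is $a_n$-fine and satisfies
  \[
    r_n \mu_C(\gamma_n V_n) < \theta a_n.
  \]
  Let $G_n$ agree with $F_{m_n}$ on $D$.

  Each map $x \mapsto d_{[x]_E}(U)$ is Borel, so $k$, $a_n$, $\gamma_n$,
  $r_n$, and $m_n$ are $E$-invariant Borel functions on $X \setminus Z$.
  Proposition \ref{reserve} therefore gives sets $A_n \subseteq X
  \setminus Z$. Let the classes of $F$ be the sets $A_n \cap C$, where
  $n \in \N$ and $C$ is a $G_n$-class, and the remaining singletons. On
  each class $D$, define
  \[
    \phi(x) = \min \big( A_n \cap [\gamma_n x]_{G_n} \big) \quad
    \text{for } x \in V_n \cap D.
  \]
  The remaining singletons have empty preimages. The preimage of $A_n
  \cap C$ is the finite set $V_n \cap \gamma_n^{-1} C$, and
  admissibility gives
  \[
    w(V_n \cap \gamma_n^{-1} C) \le r_n w(\gamma_n V_n \cap C)
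    < \theta a_n w(C) < \theta w(A_n \cap C). \qedhere
  \]
\end{proof}

The easy half of Theorem \ref{intro:main} follows from the familiar
\emph{mass transport principle}: a Borel probability measure $\mu$ is
$\rho$-invariant if and only if
\begin{equation} \label{transport} \tag{$\dagger$}
  \int \sum_{y \in [x]_E} h(x,y) \, d\mu(x) =
  \int \sum_{x \in [y]_E} h(x,y) \rho(x,y) \, d\mu(y)
\end{equation}
for all Borel $h \from E \to [0,\infty]$. Indeed, when $h$ is the
characteristic function of $\{ (T(y), y) \mid y \in B \}$, this is the
identity defining invariance. The general case follows by linearity and
monotone convergence, since every Borel subset of $E$ is a countable
disjoint union of such sets with $T \in \Gamma$.

\begin{theorem} \label{main}
  The cocycle $\rho$ has a finite-to-one Borel compression over some
  finite Borel subequivalence relation of $E$ if and only if it has no
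  invariant Borel probability measure.
\end{theorem}

\begin{proof}
  If there is no such measure, then apply Proposition \ref{contraction}
  with $\theta = 1$, and combine the resulting map with a compression on
  the negligible set.

  Conversely, suppose that $\phi$ is a Borel compression of $\rho$ over
  $F$ and $\mu$ is a $\rho$-invariant Borel probability measure. Taking
  $h(x,y) = \mu_{[\phi(x)]_F}(\{y\})$ in \eqref{transport} gives
  \[
    1 = \int \frac{w(\phi^{-1}([y]_F))}{w([y]_F)} \, d\mu(y).
  \]
  The integrand is at most $1$, so the set where it is less than $1$ is
  null. The translates of this set under $\Gamma$ are then null as well.
  But they cover $X$, a contradiction.
\end{proof}

\section{Quotients} \label{quotients}

To iterate Proposition \ref{contraction}, we need its hypothesis to pass
to quotients.

\begin{proposition} \label{lift}
  Suppose that $F$ is a finite Borel subequivalence relation of $E$ and
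  $\lambda$ is a $(\rho/F)$-invariant Borel probability measure. Then
  $\mu = \int \mu_C \, d\lambda(C)$ is a $\rho$-invariant Borel
  probability measure.
\end{proposition}

\begin{proof}
  Given a Borel function $h \from E \to [0,\infty]$, define $H$ on $E/F$
  by $H(C,C') = \sum_{x \in C, \, y \in C'} h(x,y) \mu_C(\{x\})$. For $x
  \in C$ and $y \in C'$, we have
  \[
    \mu_C(\{x\}) \, (\rho/F)(C,C') = \rho(x,y) \, \mu_{C'}(\{y\}).
  \]
  So each side of \eqref{transport} for $h$, $\rho$, and $\mu$ equals
  the same side for $H$, $\rho/F$, and $\lambda$.
\end{proof}

We conclude with Theorem \ref{intro:quotient}.

\begin{theorem}
  Some quotient of $\rho$ by a finite Borel subequivalence relation of
  $E$ has a finite-to-one Borel compression if and only if $\rho$ has no
  invariant Borel probability measure.
\end{theorem}

\begin{proof}
  By Theorem \ref{main}, it is enough to assume that there is no such
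  measure and show that $X$ is negligible. We may discard countably many
  negligible sets along the way, as this preserves the assumption.

  By Proposition \ref{lift}, Propositions \ref{limits} and
  \ref{contraction} apply to $\rho/G$ for every finite Borel
  subequivalence relation $G$. Moreover, sets negligible for $\rho/G$
  pull back to sets negligible for $\rho$, since a quotient of $\rho/G$
  is a quotient of $\rho$. In particular, given $\epsilon > 0$, we can
  discard a negligible set and enlarge $G$ to a finite Borel
  subequivalence relation with $\epsilon$-fine classes: apply
  Proposition \ref{limits} to $\rho/G$, and on each $(E/G)$-class use
  the first $F_n$ whose classes there are all $\epsilon$-fine.

  Set $a_n = 4^{-n-1}$. We construct finite Borel subequivalence
  relations $G_0 \subseteq G_1 \subseteq \cdots$, with every $G_n$-class
  $a_n$-fine, and finite-to-one Borel maps $\psi_n \from X/G_n \to
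  X/G_{n+1}$, keeping each block in its $E$-class, such that
  \[
    w \Big( \bigcup \psi_n^{-1}(C') \Big) < w(C')/8
    \quad \text{for every $G_{n+1}$-class $C'$.}
  \]
  To get $G_0$, enlarge equality as above. Given $G_n$, apply
  Proposition \ref{contraction} to $\rho/G_n$ with $\theta = 1/8$,
  obtaining $F$ and $\phi$. Enlarge the pullback of $F$ to a relation
  $G_{n+1}$ with $a_{n+1}$-fine classes, and let $\psi_n(C)$ be the
  $G_{n+1}$-class containing $\phi(C)$. The required inequality follows
  by summing over the $F$-classes that make up $C'$.

  Now take sets $A_n$ from Proposition \ref{reserve}, and let $\calS$
  consist of the blocks $A_n \cap C$, where $n \in \N$ and $C$ is a
  $G_n$-class. Define a finite-to-one Borel map $\psi \from \calS \to
  \calS$ by
  \[
    \psi(A_n \cap C) = A_{n+1} \cap \psi_n(C).
  \]
  Nothing is sent to the blocks in $A_0$, and the blocks sent to
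  $A_{n+1} \cap C'$ have total weight at most
  \[
    2 a_n w(C')/8 = a_{n+1} w(C') < w(A_{n+1} \cap C').
  \]
  As $\bigcup \calS$ meets every $E$-class, $(*)$ shows that $X$ is
  negligible.
\end{proof}

\end{document}
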